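\documentclass[12pt,oneside,british]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\e{\epsilon}

\begin{document}

\title[The optimal index in stable arithmetic regularity]{The optimal index in\\the stable arithmetic regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $k$-stable subset of a finite abelian group has density at most $\e$ or at least $1-\e$ on each coset of some subgroup of index at most $(1+o(1))\e^{-(k-1)}$. For every $k\geq2$, both the exponent and the leading constant are best possible. The original bound of Terry and Wolf was $\exp(\e^{-O_k(1)})$, and Conant later obtained a polynomial bound whose exponent is triply exponential in $k$. We also obtain the exponent $k-1$ in arbitrary finite groups, and show that the optimal exponent in Conant's stronger structure theorem is $2^{\Theta(k)}$.
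\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Malliaris and Shelah \cite{MS} showed that graphs without large half graphs satisfy a particularly strong regularity lemma. Terry and Wolf \cite{TW1,TW2} found an arithmetic counterpart of this result, for the following class of sets. All groups in this paper are finite, and we write them additively when they are assumed to be abelian.

\begin{definition}[$k$-stable subset]
Let $k\geq 2$. A subset $A$ of a group $G$ is \emph{$k$-stable} if there are no $a_1,\dots,a_k,b_1,\dots,b_k\in G$ such that $a_ib_j\in A$ exactly when $i\leq j$.
\end{definition}

Call a subgroup $H\leq G$ \emph{$\e$-good for $A$} if every $g\in G$ satisfies $|gH\cap A|\leq\e|H|$ or $|gH\setminus A|\leq \e|H|$. Every subgroup is $\frac12$-good, so we assume throughout that $0<\e\leq 1/2$. The subgroup version of the main result of \cite{TW2} reads as follows.

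\begin{theorem}[Terry--Wolf]\label{thm:TW}
If $A$ is a $k$-stable subset of an abelian group whose order is large in terms of $k$ and $\e$, then some subgroup of index at most $\exp(\e^{-O_k(1)})$ is $\e$-good for $A$.
\end{theorem}

Conant, Pillay and Terry \cite{CPT} had proved such a statement in all finite groups, with a normal subgroup and a stronger form of approximation, but with no explicit bound. The best quantitative result we know of, in abelian groups as well as in general, is due to Conant \cite[Theorem 1.3 and Remark 3.9]{Co}.

\begin{theorem}[Conant]\label{thm:Conant}
Let $N_k:=k^{2^{2^{2k}}}$. If $A$ is a $k$-stable subset of a group $G$, then there are a subgroup $H$ of index $O_k(\e^{-N_k})$ and a union $D$ of left cosets of $H$ such that $|A\triangle D|\leq\e|H|$. In particular, $H$ is $\e$-good for $A$.
\end{theorem}

In this paper we determine the correct bound in Theorem \ref{thm:TW} asymptotically.

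\begin{theorem}[Main result]\label{thm:main}
For every $k\geq 2$ there is $C_0=C_0(k)$ with the following property. If $A$ is a $k$-stable subset of an abelian group $G$, then some subgroup of index at most
\[(1+C_0\e^{1/k})\,\e^{-(k-1)}\]
is $\e$-good for $A$. Conversely, for every odd prime $p<1/\e$, there are arbitrarily large abelian groups containing a $k$-stable set all of whose $\e$-good subgroups have index at least $p^{k-1}$.
\end{theorem}

By the prime number theorem, the optimal index is therefore $(1+o(1))\e^{-(k-1)}$ as $\e\to0$ with $k$ fixed. Commutativity is used only for the leading constant.

\begin{theorem}[Main result: arbitrary groups]\label{thm:general}
If $A$ is a $k$-stable subset of a group $G$, then some subgroup of index at most $((9k)^{3k}/\e)^{k-1}$ is $\e$-good for $A$.
\end{theorem}

An $\e$-good subgroup yields a union of cosets $D$ with $|A\triangle D|\leq\e|G|$. For the smaller error $\e|H|$ of Theorem \ref{thm:Conant}, we reduce the exponent $N_k$ to a single exponential, and show that a single exponential is necessary.

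\begin{theorem}[Main result: structural version]\label{thm:structure}
If $A$ is a $k$-stable subset of a group $G$, then there are a subgroup $H$ of index at most $((9k)^{3k}/\e)^{2^{k-1}-1}$ and a union $D$ of left cosets of $H$ such that $|A\triangle D|\leq\e|H|$. Even in abelian groups, no bound of the form $O_k(\e^{-N})$ holds with $N<2^{\lfloor k/2\rfloor}-1$.
\end{theorem}

We have not been able to close the gap between the two exponents in Theorem \ref{thm:structure}.

The proofs have two stages. The first, which does not involve the group, produces a large good \emph{set}. The standard way of doing this \cite{MS} loses a factor of $\e$ at each level of a binary tree. As a function of the maximal height of such a tree (the Littlestone dimension), the resulting exponent for good partitions of graphs is essentially optimal, by work of Coregliano and Jeronimo \cite{CJ}. However, the height is then estimated using a theorem of Hodges \cite{Ho}, which is exponential in $k$; see \cite{CT} for a recent account. We avoid trees, and instead splice together instances of the order property taken from the two sides of a split. To find instances that fit together we combine Haussler's packing lemma with the minimax theorem. This device is borrowed from the construction of spanning trees with low crossing number by Chazelle and Welzl \cite{CW} (see also \cite{HP}). As a by-product, Hodges's bound is replaced by $O(k^2\log k)$.

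The second stage converts a good set into a good subgroup at almost no cost in size. Like Alon, Fox and Zhao \cite{AFZ} and Conant \cite{Co}, we obtain subgroups from approximate stabilisers. The difference is that we never need a lower bound on the size of a stabiliser: the index is controlled by a single good set, fixed at the outset.

Section \ref{sec:background} collects the definitions and the packing lemma. The two stages are carried out in Sections \ref{sec:good} and \ref{sec:subgroup}, which give the upper bounds in Theorems \ref{thm:general} and \ref{thm:structure}. In Section \ref{sec:abelian} we refine the second stage to obtain the upper bound in Theorem \ref{thm:main}. Both lower bounds are proved in Section \ref{sec:examples}.

\section{Combinatorial background}\label{sec:background}

A \emph{set system} is a non-empty family $\cF$ of subsets of a non-empty finite set $V$. We call it \emph{$k$-stable} if there are no $x_1,\dots,x_k\in V$ and $F_1,\dots,F_k\in\cF$ such that $x_j\in F_i$ exactly when $i\leq j$. If $A\subseteq G$ is $k$-stable, then so is the system of its left translates and, reversing the order of the indices, so is the system of its right translates. Moreover, $H\cap gA$ is a $k$-stable subset of $H$ for all $H\leq G$ and $g\in G$.

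The following notion is due to Malliaris and Shelah \cite{MS}.

\begin{definition}[$\theta$-good set]
A non-empty set $X\subseteq V$ is \emph{$\theta$-good} if $\min\{|X\cap F|,|X\setminus F|\}\leq\theta|X|$ for all $F\in\cF$. When $\theta<1/2$, the smaller of $X\cap F$ and $X\setminus F$ is called the \emph{minority side} of $F$. A subset of a group is \emph{$\theta$-good for $A$} if it is $\theta$-good for the system of left translates of $A$.
\end{definition}

For subgroups this agrees with the terminology of the introduction.

The \emph{VC-dimension} of $\cF$ is the largest size of a set $S\subseteq V$ all of whose subsets have the form $S\cap F$ with $F\in\cF$. It does not change when all members of $\cF$ are complemented. A $k$-stable system has VC-dimension at most $k-1$, and so does its \emph{dual}, which consists of the subsets $\{F\in\cF:x\in F\}$ of $\cF$, for $x\in V$. Apart from the minimax theorem, the only substantial result we need is the following \cite{Ha}.

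\begin{lemma}[Haussler's packing lemma]\label{lem:packing}
Let $\nu$ be a probability measure on a finite set $V$, let $0<\delta<1$ and $d\geq1$, and let $(F_y)_{y\in Y}$ be a finite family of subsets of $V$ of VC-dimension at most $d$. If $Z\subseteq Y$ satisfies $\nu(F_z\triangle F_{z'})>\delta$ for all distinct $z,z'\in Z$, then $|Z|\leq e(d+1)(2e/\delta)^d\leq(30/\delta)^d$.
\end{lemma}

Taking $Z$ maximal, we obtain a partition of $Y$ into at most $(30/\delta)^d$ classes, each with a \emph{centre} $z$ such that $\nu(F_y\triangle F_z)\leq\delta$ for all $y$ in the class. We use the lemma in this form.

It is convenient to work with a version of the order property that has one extra point. The same configuration appears under the name ``extended threshold'' in the work of Hatami and Lalov \cite{HL} on the Littlestone dimension and its dual.

\begin{definition}[Chains]
An \emph{$r$-chain} in $Y\subseteq V$ is a word
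\[x_0\,F_1\,x_1\,F_2\cdots F_r\,x_r\qquad(x_j\in Y,\ F_i\in\cF)\]
in which a point belongs to a set exactly when the set stands to its left. We call $r$ its \emph{length}, and write $\ell(Y)$ for the greatest length of a chain in a non-empty set $Y$. A set \emph{cuts} a chain if it contains some but not all of its points. Two chains are \emph{compatible} if neither is cut by a set occurring in the other.
\end{definition}

Any indices $1\leq i_1<\dots<i_s\leq r$ determine a \emph{subchain} $x_0F_{i_1}x_{i_1}\cdots F_{i_s}x_{i_s}$. In a $k$-stable system we have $\ell(V)\leq k-1$, and a set $Y$ with $\ell(Y)=0$ is $\theta$-good for every $\theta\geq 0$.

From now on $k\geq2$ is fixed, and we put
\[P:=(60k^2)^{k-1},\qquad Q:=(2k)^{k-1},\qquad R:=(9k)^{3k}.\]
Since $2560k^3PQ=\frac{64}{3}(120k^3)^k$ and $\log_2(9k)\leq 3k$, these constants satisfy
\begin{equation}\label{eq:constants}
2560k^3PQ\leq R\qquad\text{and}\qquad R^{k-1}\leq 2^{10k^3}.
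\end{equation}

\section{Stable systems have large good sets}\label{sec:good}

Throughout this section $\cF$ is a $k$-stable system on $V$, and densities are taken in $V$. We shall prove the following.

\begin{proposition}[Large good sets]\label{prop:good}
Let $0<\theta<1$.
\begin{enumerate}[(i)]
\item There is a $\theta$-good set of density at least $(\theta/P)^{k-1}$.
\item There is a set of some density $\beta\geq(\theta/P)^{2^{k-1}-1}$ which is $\theta\beta$-good.
\item If $\lambda:=1-2k^2P\theta>0$, then there is a $\theta$-good set of density at least $(\lambda\theta)^{k-1}$.
\end{enumerate}
\end{proposition}

The starting point is that two compatible chains can be joined in either order.

\begin{lemma}[Splicing]\label{lem:splice}
Let $L$ and $L'$ be compatible $r$-chains in $X$. If some $E\in\cF$ contains all the points of one and none of the points of the other, then $\ell(X)\geq r+1$.
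\end{lemma}

\begin{proof}
Say $E$ contains the points of $L$. Each set of $L$ contains all or none of the points of $L'$. Let $L_{\rm all}$ and $L_{\rm none}$ be the subchains of $L$ determined by these two kinds of sets, and define $L'_{\rm all}$ and $L'_{\rm none}$ symmetrically. Write $u$ and $u'$ for the lengths of $L_{\rm none}$ and $L'_{\rm none}$.

The word $L'_{\rm all}\,E\,L_{\rm none}$ is a chain of length $(r-u')+1+u$. The word $L_{\rm all}\,L'_{\rm none}$, with the first point of $L'_{\rm none}$ deleted, is a chain of length $(r-u)+u'$. Indeed, in both words the sets of the left block contain all points of the right block, and the sets of the right block contain no point of the left block. The two lengths sum to $2r+1$, so one of them is at least $r+1$.
\end{proof}

We next show that compatible chains can always be found, unless a constant proportion of one side contains no long chain.

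\begin{lemma}[Splitting shortens chains]\label{lem:shorten}
Let $\theta>0$. If a non-empty set $X\subseteq V$ is not $\theta$-good, then it has a subset $X'$ with $|X'|>\theta|X|/P$ and $\ell(X')<\ell(X)$.
\end{lemma}

\begin{proof}
Choose $E\in\cF$ such that $Y_0:=X\setminus E$ and $Y_1:=X\cap E$ both have more than $\theta|X|$ elements. Let $r:=\ell(X)$, so that $1\leq r\leq k-1$. Suppose that the conclusion fails. Then, for each $i\in\{0,1\}$, every subset of $Y_i$ of size at least $|Y_i|/P$ contains an $r$-chain.

Fix $i$, and let $\nu$ be any probability measure on $\cF$. Apply Lemma \ref{lem:packing} to the dual system with $\delta=1/(2k^2)$. This partitions $Y_i$ into at most $P$ classes, in such a way that a $\nu$-random set separates any given point from the centre of its class with probability at most $\delta$. The largest class contains an $r$-chain. A set that cuts this chain must separate one of its $r+1$ points from the centre. Hence the chain is cut with $\nu$-probability at most $(r+1)\delta\leq 1/(2k)$.

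Since $\nu$ was arbitrary, the minimax theorem for finite zero-sum games provides a random $r$-chain $L_i$ in $Y_i$ such that
\[\mathbb{P}(F\text{ cuts }L_i)\leq\frac1{2k}\qquad\text{for every }F\in\cF.\]
Sample $L_0$ and $L_1$ independently. Conditioning on one chain and taking a union bound over its $r$ sets, we see that one of these sets cuts the other chain with probability at most $r/(2k)$. Thus $L_0$ and $L_1$ are incompatible with probability at most $r/k<1$. Lemma \ref{lem:splice}, applied to a compatible pair, gives $\ell(X)\geq r+1$, which is a contradiction.
\end{proof}

When $X$ is already fairly good, the factor $P$ can be avoided by discarding a few points.

\begin{lemma}[Cleaning the minority sides]\label{lem:clean}
Let $X$ be $\delta$-good, where $\delta<1/2$, and let $r:=\ell(X)$. There is $X^*\subseteq X$ with $|X^*|\geq(1-2k^2\delta)|X|$ such that $M\cap X^*$ contains no $r$-chain whenever $M$ is the minority side in $X$ of a member of $\cF$.
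\end{lemma}

\begin{proof}
Take a maximal collection $L_1,\dots,L_n$ of $r$-chains with pairwise disjoint sets of points, such that each $L_i$ lies in the minority side of some $E_i\in\cF$. Let $X^*$ be obtained from $X$ by deleting their points, of which there are at most $kn$. By maximality $X^*$ has the required property, and it remains to show that $n\leq 2k\delta|X|$. We may assume that $n\geq1$.

For $i\neq j$, write $i\to j$ if a point of $L_j$ lies in the minority side of $E_i$ or of one of the $r$ sets of $L_i$. These $r+1\leq k$ minority sides together meet at most $k\delta|X|$ of the chains, one of which is $L_i$. So each $i$ has out-degree at most $k\delta|X|-1$.

If neither $i\to j$ nor $j\to i$, then $L_i$ and $L_j$ are compatible and lie on opposite sides of $E_i$. Lemma \ref{lem:splice} rules this out. Therefore $\binom n2\leq n(k\delta|X|-1)$, which gives the bound on $n$.
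\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:good}]
For (i), start from $V$ and apply Lemma \ref{lem:shorten} for as long as the current set is not $\theta$-good. As $\ell(V)\leq k-1$, this stops after at most $k-1$ steps.

For (ii), do the same with $\theta\beta_j$ in place of $\theta$, where $\beta_j$ is the density reached after $j$ steps. Then $\beta_0=1$ and $\beta_{j+1}\geq\theta\beta_j^2/P$, whence $\beta_j\geq(\theta/P)^{2^j-1}$.

For (iii), we show by induction on $r=\ell(X)$ that every non-empty $X\subseteq V$ has a $\theta$-good subset of size at least $(\lambda\theta)^r|X|$. If $r=0$, take $X$ itself. Let $r\geq1$. If $X$ is not $P\theta$-good, then Lemma \ref{lem:shorten} gives $X'\subseteq X$ with $|X'|>\theta|X|$ and $\ell(X')<r$, and we apply the inductive hypothesis to $X'$.

Otherwise, let $X^*$ be given by Lemma \ref{lem:clean} with $\delta=P\theta$, so that $|X^*|\geq\lambda|X|$. If $X^*$ is $\theta$-good, we are done. If not, some $F\in\cF$ divides $X^*$ into two parts, each larger than $\theta|X^*|\geq\lambda\theta|X|$. One of them lies in the minority side of $F$ in $X$, and so contains no $r$-chain. We apply the inductive hypothesis to that part.
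\end{proof}

We record the consequence for trees, although it is not needed later. A \emph{tree of height $d$} consists of points $x_\eta$, for $\eta\in\{0,1\}^d$, and sets $F_\sigma\in\cF$, for $\sigma\in\{0,1\}^{<d}$, with the following property: whenever $\sigma$ is a proper initial segment of $\eta$, we have $x_\eta\in F_\sigma$ if and only if the digit of $\eta$ following $\sigma$ is $1$.

\begin{corollary}[Polynomial tree bound]
If a $k$-stable system admits a tree of height $d\geq1$, then $2^d\leq(3dP)^{k-1}$. In particular, $d=O(k^2\log k)$.
\end{corollary}

\begin{proof}
Restrict the system to the $2^d$ distinct points $x_\eta$, and let $X$ be given by Proposition \ref{prop:good}(i) with $\theta=1/(3d)$. Descend from the root, following the majority of $X$ at each node. At least $2|X|/3$ points of $X$ avoid the minority sides of all $d$ sets encountered, but only the leaf at which we arrive can do so. Thus $|X|=1$, and $1\geq(3dP)^{-(k-1)}2^d$.
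\end{proof}

\section{Building a subgroup from a good set}\label{sec:subgroup}

This section is devoted to the following transference statement.

\begin{proposition}[From good sets to good subgroups]\label{prop:transfer}
Let $A\subseteq G$ be $k$-stable and let $m\geq1$. Suppose that $X\subseteq G$ has density at least $\e^m$ and is $\theta$-good for $A$, where $\theta\leq\e/(128Qm)$. Then there is a subgroup $H$ with $|H|\geq|X|/2$ which is $\e$-good for $A$.
\end{proposition}

Let us first see how it combines with the results of Section \ref{sec:good}.

\begin{proof}[Proof of Theorem \ref{thm:general} assuming Proposition \ref{prop:transfer}]
Put $m:=10k^3$ and $\theta:=\e/(128Qm)$. By Proposition \ref{prop:good}(i) and \eqref{eq:constants}, there is a set which is $\theta$-good for $A$ and has density
\[\beta\geq(2\e/R)^{k-1}\geq(2\e)^m2^{-m}=\e^m.\]
Proposition \ref{prop:transfer} gives an $\e$-good subgroup of index at most $2/\beta\leq(R/\e)^{k-1}$.
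\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:structure} assuming Proposition \ref{prop:transfer}]
Put $\theta:=\e/(256Q)$, and let $X$ be the $\theta\beta$-good set of density $\beta$ given by Proposition \ref{prop:good}(ii). Let $\e':=\e\beta/2$. Since $\beta\geq\e'$ and $\theta\beta=\e'/(128Q)$, Proposition \ref{prop:transfer} with $m=1$ gives an $\e'$-good subgroup $H$ with $|H|\geq|X|/2$. Its index is at most
\[2(256PQ/\e)^{2^{k-1}-1}\leq(R/\e)^{2^{k-1}-1}.\]
If $D$ is the union of those left cosets of $H$ on which $A$ has density greater than $1/2$, then $|A\triangle D|\leq\e'|G|=\e|X|/2\leq\e|H|$.
\end{proof}

To prove Proposition \ref{prop:transfer} we need a supply of proper subgroups. It comes from the fact that small changes cannot accumulate in a stable system. As in Conant's proof that certain stabilisers are subgroups \cite[Section 3]{Co}, the order property is extracted from a nested sequence of sets of decreasing size.

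\begin{lemma}[Small steps do not accumulate]\label{lem:path}
Let $F_0,\dots,F_N$ belong to a $k$-stable system and let $s\geq0$. If $|F_t\setminus F_{t-1}|\leq s$ for $1\leq t\leq N$, then $|F_N\setminus F_0|\leq Qs$.
\end{lemma}

\begin{proof}
Suppose that $Y_1:=F_N\setminus F_0$ has more than $Qs$ elements, and put $t_1:=N$. For $i=1,\dots,k-1$ in turn, let $t_{i+1}$ be the least $t$ with $|F_t\cap Y_i|\geq|Y_i|/(2k)$, and put $Y_{i+1}:=F_{t_{i+1}}\cap Y_i$. Each $Y_i$ is a non-empty subset of $F_{t_1}\cap\dots\cap F_{t_i}$ disjoint from $F_0$, so $t_{i+1}$ exists and $1\leq t_{i+1}\leq t_i$.

For $j\leq k-1$ we have $|Y_j|\geq|Y_1|/(2k)^{k-2}>2ks$. If $i>j$, then $t_i\leq t_{j+1}$, and the minimality of $t_{j+1}$ gives
\[|F_{t_i}\cap Y_j|<\frac{|Y_j|}{2k}+s<\frac{|Y_j|}{k}.\]
Hence for each $j\leq k$ we can choose $x_j\in Y_j$ outside $\bigcup_{i>j}F_{t_i}$. Then $x_j\in F_{t_i}$ exactly when $i\leq j$, contrary to stability.
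\end{proof}

For a non-empty subset $B$ of a group $H$, define
\[K(B):=\big\langle h\in H:\ |Bh\setminus B|\leq|B|/(4Q)\big\rangle.\]

\begin{lemma}[Stabilisers generate small subgroups]\label{lem:stab}
Let $B\subseteq H$ be non-empty. If $B$ or $H\setminus B$ is $k$-stable, then $|K(B)|\leq\frac43|B|$.
\end{lemma}

\begin{proof}
Let $\widetilde B\in\{B,H\setminus B\}$ be $k$-stable, and note that $|\widetilde Bh\setminus\widetilde B|=|Bh\setminus B|$ for all $h\in H$. As $H$ is finite, any $h\in K(B)$ is a product $h_N\cdots h_1$ of the given generators. The sets $F_0:=\widetilde B$ and $F_t:=\widetilde Bh_t\cdots h_1$ satisfy $|F_t\setminus F_{t-1}|=|Bh_t\setminus B|\leq|B|/(4Q)$. Lemma \ref{lem:path} therefore gives $|Bh\setminus B|\leq|B|/4$. It follows that
\[\tfrac34|B||K(B)|\leq\sum_{h\in H}|B\cap Bh|=|B|^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
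For $H\leq G$, let $q(H)$ be the proportion of pairs $(x,y)\in X^2$ with $x^{-1}y\in H$. Then $q(G)=1$ and $q(H)\leq|H|/|X|$. Put $\Lambda:=\log_2(1/\e)$ and $\tau:=1/(2m\Lambda)\leq1/2$, and choose $H$ so as to maximise $q(H)[G:H]^\tau$. Writing $N:=[G:H]$, we have
\[1\leq q(H)N^\tau\leq\e^{-m}N^{\tau-1}\leq\e^{-m}N^{-1/2}.\]
Thus $N\leq\e^{-2m}$, so $N^\tau\leq2$ and $q(H)\geq1/2$. In particular, $|H|\geq|X|/2$.

Suppose that $H$ is not $\e$-good. Then for some $g\in G$, one of $H\cap gA$ and $H\setminus gA$ has density $\alpha\in(\e,1/2]$ in $H$. Call this set $B$, and let $K:=K(B)\leq H$. We shall estimate $q(H)-q(K)$ in two ways.

For an upper bound, fix a coset $zH$ and let $X_z:=X\cap zH$. For $h\in H$, consider the left translate $F_h:=zh^{-1}gA$. Since $X$ is $\theta$-good, $F_h$ separates at most $2\theta|X||X_z|$ ordered pairs of points of $X_z$. On the other hand, $F_h$ separates $x,y\in X_z$ if and only if exactly one of $hz^{-1}x$ and $hz^{-1}y$ lies in $B$. This happens for exactly $2|Bx^{-1}y\setminus B|$ values of $h$, a number which exceeds $\alpha|H|/(2Q)$ if $x^{-1}y\notin K$. So at most $(4Q\theta/\alpha)|X||X_z|$ pairs $(x,y)\in X_z^2$ have $x^{-1}y\notin K$. Summing over the cosets of $H$ gives
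\begin{equation}\label{eq:upper}
q(H)-q(K)\leq4Q\theta/\alpha.
\end{equation}

For a lower bound, Lemma \ref{lem:stab} shows that $[H:K]\geq3/(4\alpha)\geq\alpha^{-1/2}$. Write $a:=\log_2(1/\alpha)\leq\Lambda$. The choice of $H$ implies that $q(K)\leq2^{-\tau a/2}q(H)$. Since $2^{-t}\leq1-t/2$ on $[0,1]$, we obtain
\begin{equation}\label{eq:lower}
q(H)-q(K)\geq\frac{\tau a}{4}\,q(H)\geq\frac{a}{16m\Lambda}.
\end{equation}

Finally, $t\log_2(1/t)$ is concave on $[\e,1/2]$ and $\e\Lambda<1$, so $\alpha a\geq\min\{\e\Lambda,1/2\}>\e\Lambda/2$. Comparing \eqref{eq:upper} with \eqref{eq:lower} now yields
\[\theta\geq\frac{\alpha a}{64Qm\Lambda}>\frac{\e}{128Qm},\]
contrary to hypothesis.
\end{proof}

\section{Sharpening the argument in abelian groups}\label{sec:abelian}

Proposition \ref{prop:transfer} requires $\theta$ to be smaller than $\e$ by a constant factor. In an abelian group we can take $\theta=(1-o(1))\e$, by means of the next result.

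\begin{proposition}[Good sets concentrate on a coset]\label{prop:coset}
There is $C=C(k)\geq1$ with the following property. Let $H$ be an abelian group, and let $B\subseteq H$ be a set of density $\alpha\leq1/2$ such that $B$ or $H\setminus B$ is $k$-stable. Suppose that $X\subseteq H$ is $\theta$-good for $B$, where $\theta>0$, and that
\[\alpha\geq(1+c)\theta\qquad\text{for some $c$ with}\qquad C\theta^{1/k}\leq c\leq1.\]
Then some coset of a proper subgroup of $H$ contains at least $(1-C\theta)|X|$ elements of $X$.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main} assuming Proposition \ref{prop:coset}]
We may suppose that $\e$ is small in terms of $k$, since Theorem \ref{thm:general} covers the remaining range once $C_0$ is large. Put $c:=C\e^{1/k}$ and $\theta:=\e/(1+c)$. By Proposition \ref{prop:good}(iii), there is a set $X$ which is $\theta/(1+c)$-good for $A$ and has density
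\[\beta\geq(1-O_k(\e^{1/k}))\,\e^{k-1}.\]

We construct subgroups $G=H_0>H_1>\cdots$ and sets $X_j\subseteq H_j$, starting from $X_0:=X$, such that $X_j$ is a translate of a subset of $X$ and $|X_j|\geq(1-C\e)^j|X|$. Suppose that $H_j$ and $X_j$ have been found. From $|X_j|\leq|H_j|\leq2^{-j}|G|$ we get $(2-2C\e)^j\leq1/\beta$, and so $j=O_k(\log(1/\e))$. Consequently
\begin{equation}\label{eq:Xj}
|X_j|\geq\big(1-O_k(\e\log(1/\e))\big)|X|\geq|X|/(1+c),
\end{equation}
which implies that $X_j$ is $\theta$-good for $A$.

If $H_j$ is $\e$-good for $A$, we stop. Otherwise, for some $g\in G$, one of $H_j\cap(A+g)$ and $H_j\setminus(A+g)$ has density in $(\e,1/2]$ in $H_j$. Call it $B$. Within the group $H_j$, the set $X_j$ is $\theta$-good for $B$. Since $\e=(1+c)\theta$, Proposition \ref{prop:coset} gives a proper subgroup $H_{j+1}<H_j$, one of whose cosets contains at least $(1-C\e)|X_j|$ points of $X_j$. Translating these points into $H_{j+1}$ defines $X_{j+1}$.

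The construction must stop. By \eqref{eq:Xj}, the final subgroup has index at most $(1+c)/\beta\leq(1+O_k(\e^{1/k}))\e^{-(k-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coset}]
Let $\zeta:=1/(16Q)$. We take $C$ sufficiently large in terms of $k$, so that $\theta\leq C^{-k}$ is as small as we need. Define
\[f(g):=\E_{x\in X}1_B(g+x),\qquad B':=\{g\in H:f(g)\geq1-\theta\}.\]
Since $X$ is $\theta$-good for $B$, we have $|f-1_{B'}|\leq\theta$ everywhere. The mean of $f$ is $\alpha$, so
\begin{equation}\label{eq:sizeB}
|B'|\geq(\alpha-\theta)|H|\geq\tfrac c2|B|\qquad\text{and}\qquad|B'|\leq\frac{|B|}{1-\theta}<\tfrac34|H|.
\end{equation}

Given any $a_1,\dots,a_k,b_1,\dots,b_k\in H$, a random $x\in X$ satisfies $1_B(a_i+b_j+x)=1_{B'}(a_i+b_j)$ for all $i,j$ with probability at least $1-k^2\theta>0$. Hence $B'$ or $H\setminus B'$ is $k$-stable. By Lemma \ref{lem:stab} and \eqref{eq:sizeB}, the subgroup $K(B')$ is proper. We show in three steps that one of its cosets contains almost all of $X$.

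\emph{Step 1: $X$ is $2\theta$-good for $B'$.} This is the usual double count for a pair of good sets. Fix $g\in H$, and let $T:=\{x\in X:g+x\in B'\}$ and $t:=|T|/|X|$. For each $x\in T$, at most $\theta|X|$ elements $y\in X$ have $g+x+y\notin B$. For each $y\in X\setminus T$, at most $\theta|X|$ elements $x\in X$ have $g+x+y\in B$. Counting the pairs in $T\times(X\setminus T)$ gives $t(1-t)\leq t\theta+(1-t)\theta=\theta$, and so $\min\{t,1-t\}\leq2\theta$.

\emph{Step 2: many translates of $B'$ nearly coincide.} By the definition of $B'$, we have $\E_{x\in X}|(B'+x)\setminus B|\leq\theta|B'|$. So at least half of the elements of $X$ belong to
\[X':=\{x\in X:|(B'+x)\setminus B|\leq2\theta|B'|\}.\]
The sets $(B'+x)\cap B$, for $x\in X'$, form a family of VC-dimension at most $k-1$. Apply Lemma \ref{lem:packing} to this family, with the uniform measure on $B$ and $\delta=\zeta c/4$. Let $U\subseteq X'$ be the largest class and $x_0$ its centre. As $c^{k-1}\geq c^k\geq C^k\theta$ and $C$ is large,
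\begin{equation}\label{eq:sizeU}
|U|\geq\tfrac12(\zeta c/120)^{k-1}|X|>4\theta|X|.
\end{equation}
For $x\in U$, translating by $x+x_0$ and then using \eqref{eq:sizeB} gives
\begin{equation}\label{eq:close}
|(B'-x_0)\setminus(B'-x)|=|(B'+x)\setminus(B'+x_0)|\leq\frac{\zeta c}{4}|B|+2\theta|B'|\leq\zeta|B'|.
\end{equation}

\emph{Step 3: passing from $U$ to almost all of $X$.} Let $W$ consist of those $g\in B'-x_0$ such that $g+x\in B'$ for at least half of the elements $x\in U$. Averaging \eqref{eq:close} over $U$ shows that $|(B'-x_0)\setminus W|\leq2\zeta|B'|$.

If $g\in W$, then by \eqref{eq:sizeU} more than $2\theta|X|$ elements $x\in X$ satisfy $g+x\in B'$. By Step 1, all but at most $2\theta|X|$ of the elements of $X$ do so. Hence $\E_{x\in X}|W\setminus(B'-x)|\leq2\theta|B'|$. By Markov's inequality, all but at most $(2\theta/\zeta)|X|\leq C\theta|X|$ elements $x\in X$ satisfy $|W\setminus(B'-x)|\leq\zeta|B'|$. For each such $x$,
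\[|(B'+x-x_0)\setminus B'|=|(B'-x_0)\setminus(B'-x)|\leq3\zeta|B'|\leq|B'|/(4Q),\]
and therefore $x\in x_0+K(B')$.
\end{proof}

We note what Theorem \ref{thm:main} gives in the two families of groups singled out in \cite{TW2}. In $\F_p^n$ it provides an $\e$-good subspace of codimension at most $(k-1)\log_p(1/\e)+O_k(\e^{1/k})$. In $\Z/p\Z$ we may choose $\e=(1+o(1))p^{-1/(k-1)}$ so that the bound on the index is less than $p$. The good subgroup is then the whole group, and we obtain the following.

\begin{corollary}[Stable sets in groups of prime order]
For fixed $k$ and primes $p\to\infty$, every $k$-stable set $A\subseteq\Z/p\Z$ satisfies $\min\{|A|,p-|A|\}\leq(1+o(1))p^{1-1/(k-1)}$.
\end{corollary}

\section{Extremal examples}\label{sec:examples}

The lower bound in Theorem \ref{thm:main} comes from a paraboloid. When $k=3$ this is a Sidon set, and the $3$-stability of Sidon sets is recorded by Sanders in \cite[Lemma 1.3]{Sa}.

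\begin{proposition}[Paraboloids have no non-trivial good subgroups]\label{prop:paraboloid}
Let $p$ be an odd prime, let $G:=\F_p^{k-2}\times\F_p$, and let $A:=\{(x,t)\in G:t=x\cdot x\}$. Then $A$ is $k$-stable, and for $\e<1/p$ the only subgroup which is $\e$-good for $A$ is $\{0\}$.
\end{proposition}

\begin{proof}
We have $(x,t)+(a,s)\in A$ if and only if $(t-x\cdot x)-2a\cdot x=a\cdot a-s$. So the bijection $(x,t)\mapsto(x,t-x\cdot x)$ maps every translate of $A$ to an affine hyperplane in $\F_p^{k-1}$. If $A$ were not $k$-stable, there would be affine hyperplanes with
\[F_1\supsetneq F_1\cap F_2\supsetneq\dots\supsetneq F_1\cap\dots\cap F_k\neq\emptyset.\]
This is impossible, since $\dim F_1=k-2$.

Now suppose that $H\neq\{0\}$ is $\e$-good. The set $A$ is the zero set of $\phi(x,t):=t-x\cdot x$ and has density $1/p>\e$ in $G$. It therefore has density greater than $\e$, and hence at least $1-\e>2/p$, on some coset of $H$. A non-zero polynomial of degree at most $2$ vanishes on at most a $2/p$ proportion of an affine space, so $\phi$ vanishes on this entire coset. Since
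\[\phi((x,t)+\lambda(v,w))=\phi(x,t)+\lambda(w-2x\cdot v)-\lambda^2\,v\cdot v\]
and $p\geq3$, it follows that $v\cdot v=0$ for all $(v,w)\in H$. Thus $\phi$ is affine on every coset of $H$.

Fix a non-zero $(v,w)\in H$, and choose $x$ with $w-2x\cdot v\neq0$. Then $\phi$ is affine and non-constant on $(x,0)+H$, so $A$ has density exactly $1/p$ on this coset. As $\e<1/p<1-\e$, this is a contradiction.
\end{proof}

To obtain arbitrarily large examples, take any abelian group $Z$ and consider the $k$-stable set $A\times Z\subseteq G\times Z$. If a subgroup is $\e$-good for $A\times Z$, then its projection to $G$ is $\e$-good for $A$, and is thus trivial. Its index is therefore at least $p^{k-1}$, which completes the proof of Theorem \ref{thm:main}.

The lower bound in Theorem \ref{thm:structure} is the case $r=\lfloor k/2\rfloor$ of our last result.

\begin{proposition}[The structural exponent is exponential]
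Let $r\geq1$ and $\e\leq3^{-r}/16$. There are an abelian group $G$ and a $2r$-stable set $A\subseteq G$ with the following property. If $D$ is a union of cosets of $H\leq G$ and $|A\triangle D|\leq\e|H|$, then $[G:H]\geq(4\cdot3^r\e)^{-(2^r-1)}$.
\end{proposition}

\begin{proof}
Put $m_0:=1$. For $i=1,\dots,r$, use Bertrand's postulate to choose a prime $p_i$ with
\[\frac{m_{i-1}}{4\cdot3^r\e}\leq p_i<\frac{m_{i-1}}{3^r\e},\]
and put $m_i:=p_1\cdots p_i$. Then $3<p_1<\dots<p_r$ and $m_r\geq(4\cdot3^r\e)^{-(2^r-1)}$. With $e_1,\dots,e_r$ the standard basis of $\F_3^r$, define
\[G:=\F_3^r\times\prod_{i=1}^r\Z/p_i\Z,\qquad A:=\bigcup_{i=1}^r\{(e_i,x):x_i=0\}.\]

Let $H$ and $D$ be as in the statement. We claim that every $p_i$ divides $[G:H]$, so that $[G:H]\geq m_r$. If not, let $i$ be the least exception. Then $[G:H]\geq m_{i-1}$, and $H$ contains the factor $\Z/p_i\Z$. There are $|G|/(3^rp_i)$ cosets of this factor whose $\F_3^r$-coordinate is $e_i$. Each contains exactly one point of $A$ and is either contained in or disjoint from $D$, so each meets $A\triangle D$. Thus $|G|/(3^rp_i)\leq\e|H|$, that is, $[G:H]\leq3^r\e p_i<m_{i-1}$. This contradiction proves the claim.

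It remains to check stability. Suppose that $(u_i,a_i)+(v_j,b_j)\in A$ exactly when $i\leq j$, where $1\leq i,j\leq n$. We must show that $n\leq2r-1$. Write $u_1+v_j=e_{c(j)}$, and let $t$ be maximal with $u_1=\dots=u_t$. For $j<t$, the elements $a_1,\dots,a_j$ agree in coordinate $c(j)$, while $a_{j+1}$ differs from them there. For $j\geq t$, all of $a_1,\dots,a_t$ agree in coordinate $c(j)$. It follows that
\begin{equation}\label{eq:distinct}
c(j)\neq c(j')\qquad\text{whenever }j<t\text{ and }j<j'\leq n.
\end{equation}
In particular $t\leq r$, and we may assume that $t<n$. Exchanging the two sequences and reversing their order, the same argument shows that
\begin{equation}\label{eq:tail}
v_s=\dots=v_n\quad\text{implies}\quad n-s+1\leq r.
\end{equation}

For $j>t$, both $u_1+v_j$ and $u_{t+1}+v_j$ are basis vectors, and their difference is $u_1-u_{t+1}\neq0$. A non-zero element of $\F_3^r$ is a difference of two basis vectors in at most one way, so $v_{t+1}=\dots=v_n$. If $v_t=v_{t+1}$, then \eqref{eq:tail} gives $n\leq t+r-1\leq2r-1$. Otherwise $c(t)\neq c(t+1)$, so $t+1\leq r$ by \eqref{eq:distinct}, and \eqref{eq:tail} gives $n\leq t+r\leq2r-1$.
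\end{proof}

\end{document}
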